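\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,latexsym}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\spokes}[2]{\foreach \j in {#2}{\draw (#1)--(t\j);}\fill (#1) circle (2pt);}
\newcommand{\obs}[2]{%
\begin{tikzpicture}[scale=0.9]
\draw[dotted] (0,0) circle (1);
\foreach \i in {1,...,5}{\coordinate (t\i) at ({162-72*\i}:1);
  \node at ({162-72*\i}:1.3) {\scriptsize $t_{\i}$};}
#2
\foreach \i in {1,...,5}{\filldraw[fill=white] (t\i) circle (2pt);}
\node at (0,-1.65) {#1};
\end{tikzpicture}}

\begin{document}
\title{Good wheels in Haj\'os graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Haj\'os graph is a smallest graph that has no $K_5$-subdivision and is not 4-colorable. Xie, Xie, Yu, and Yuan proved that, apart from a few small exceptions, a planar side of a 4-separation or 5-separation in such a graph contains a wheel of a special kind. We give a short proof of their theorem, in which one coloring argument handles every side whose interior contains a cycle. The proof also shows that the largest of their exceptional graphs does not occur.
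\end{abstract}

\section{Introduction}

A \emph{wheel} is a cycle together with one further vertex, its \emph{center}, joined to at least three vertices of the cycle. Wheels are a natural starting point for building subdivisions of $K_5$, since a wheel with four spokes lacks only two disjoint paths between the ends of opposite spokes. Ma and Yu \cite{MY10} used them for this purpose in 5-connected graphs.

Haj\'os conjectured that a graph with no $K_{k+1}$-subdivision is $k$-colorable. Catlin \cite{Ca79} disproved this for $k\ge 6$. The case $k=4$ would extend the Four Color Theorem, and a counterexample to it with as few vertices as possible is called a \emph{Haj\'os graph}. Yu and Zickfeld \cite{YZ06} showed that Haj\'os graphs are 4-connected. They are not 5-connected, by the Four Color Theorem and the theorem of He, Wang, and Yu \cite{HWY20}. Recently, Gir\~ao et al.\ \cite{GI26} proved that a graph that is not 4-colorable contains a subdivision of $K_5$ or of the graph obtained by splitting a vertex of $K_5$ into two adjacent vertices of degree 3.

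Xie, Xie, Yu, and Yuan \cite{XXYY19} determined when a planar side of a small separation in a Haj\'os graph contains a suitable wheel. They used this in \cite{XXYY20} to show that a planar side of a 4-separation has at most five vertices. Our purpose is to give a simpler proof of the first result.

We use the terminology of \cite{XXYY19}. A \emph{separation} $(G_1,G_2)$ of $G$ consists of two edge-disjoint subgraphs with union $G$, neither contained in the other, and its \emph{order} is $|V(G_1\cap G_2)|$. For a graph $H$ and $S\subseteq V(H)$, the pair $(H,S)$ is \emph{planar} if $H$ has a drawing without crossings in a closed disc with $S$ on the boundary. A wheel in $G$ is \emph{$S$-good} if its center is not in $S$ and is adjacent in $G$ to every vertex of $S$ on the wheel.

Figure~\ref{obstructions} shows five graphs, each with an independent set $S=\{t_1,\dots,t_5\}$. In $F_1$ and $F_2$ there is one vertex outside $S$, of degree 4 and 5, respectively. In the other three, the vertices outside $S$ induce a path and have the following neighbors in $S$.
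\[
\begin{array}{c|c|ccc}
 & \text{path} & u & v & w\\ \hline
F_3 & uw & t_1,t_2,t_3 & & t_4,t_5,t_1\\
F_4 & uw & t_1,t_2,t_3 & & t_3,t_4,t_5,t_1\\
F_5 & uvw & t_1,t_2,t_3 & t_1,t_3,t_4 & t_4,t_5,t_1
\end{array}
\]

\begin{figure}[ht]
\centering
\obs{$F_1$}{\spokes{0,0}{1,2,3,4}}\hfill
\obs{$F_2$}{\spokes{0,0}{1,2,3,4,5}}\hfill
\obs{$F_3$}{\draw (0.4,0.1)--(-0.4,0.1);\spokes{0.4,0.1}{1,2,3}\spokes{-0.4,0.1}{4,5,1}}\hfill
\obs{$F_4$}{\draw (0.45,0.1)--(-0.3,0);\spokes{0.45,0.1}{1,2,3}\spokes{-0.3,0}{3,4,5,1}}\hfill
\obs{$F_5$}{\draw (0.5,0.1)--(0,-0.1)--(-0.5,0.1);\spokes{0.5,0.1}{1,2,3}\spokes{0,-0.1}{1,3,4}\spokes{-0.5,0.1}{4,5,1}}
\caption{The exceptional sides.}\label{obstructions}
\end{figure}

\begin{theo}\label{main}
Let $(G_1,G_2)$ be a separation of order $4$ or $5$ in a Haj\'os graph $G$, and put $S=V(G_1\cap G_2)$. If $(G_1,S)$ is planar and $V(G_1)\ne S$, then one of the following holds:
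\begin{itemize}
\item[(i)] $G_1$ contains an $S$-good wheel.
\item[(ii)] $|S|=4$ and $|V(G_1)|=5$.
\item[(iii)] $|S|=5$, and deleting from $G_1$ the edges with both ends in $S$ leaves one of $F_1,\dots,F_5$, with $S=\{t_1,\dots,t_5\}$. In the case of $F_5$, the vertex $t_1$ has degree at least $5$ in $G$.
\end{itemize}
\end{theo}

This is Theorem 1.1 of \cite{XXYY19} with a shorter list of exceptions. The list there has a sixth graph, on nine vertices, obtained from $F_5$ by renaming $t_1$ as $z$, adding a new vertex $t_1$, and joining $z$ to $t_1,t_2,t_5$. That list is meant for $S$ independent in $G_1$ (see \cite[Lemma 4.2]{XXYY19} and \cite[Lemma 2.2]{XXYY20}), which is why (iii) disregards edges inside $S$.

The proof in \cite{XXYY19}, the only earlier one we know, treats 4-separations and 5-separations in turn and colors the possible sides one configuration at a time. We treat both orders together and ask only whether $G_1-S$ contains a cycle. If it does not, it is a path on at most three vertices. If it does and there is no good wheel, we may take it to be outerplanar. We then color the rest of $G$ so that color 4 is missing from $S$, or appears in $S$ only at a vertex of our choice. In $G_1-S$ we give color 4 to an independent set meeting every cycle, and color the remaining forest greedily. Besides Menger's theorem and elementary facts about plane graphs, we use only the theorem of Yu and Zickfeld.

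Several ingredients come from \cite{XXYY19} and are proved again here. They are the configuration in claim (1) of Lemma~\ref{tree}, the wheel formed by the faces around a vertex and the resulting outerplanarity, the removal of a boundary vertex with one interior neighbor, and the replacement of a side by a vertex or a few edges, with a branch vertex moved if necessary. That paper also uses a 3-coloring of an outerplanar graph in two of its subcases. Choosing a color class of a triangulated polygon by counting is familiar from Fisk's proof of the art gallery theorem \cite{Fi78}. What is new is claim (7) of Lemma~\ref{cycle}, and its use in place of the individual colorings.

Section 2 treats sides with no interior cycle, and Section 3 treats all others. Theorem~\ref{main} is deduced in Section 4.

Throughout, $G$ is a Haj\'os graph, and degrees and neighborhoods are taken in $G$. For $Y\subseteq V(G)$, let $N(Y)$ be the set of vertices outside $Y$ with a neighbor in $Y$. Let $G_Y$ be the graph on $Y\cup N(Y)$ formed by the edges with at least one end in $Y$. For a vertex $x$ and a set $A$ not containing it, an \emph{$x$--$A$ fan} consists of one path from $x$ to each vertex of $A$, any two of which share only $x$.

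\section{Small graphs}

We begin with the result of \cite{YZ06}.

\begin{lem}[Yu and Zickfeld]\label{4conn}
Every Haj\'os graph is $4$-connected.
\end{lem}

By the minimality of $G$, every graph with fewer vertices and no $K_5$-subdivision is 4-colorable. In particular, suppose that distinct vertices $p,q\notin Y$ are joined by a path whose interior lies in a nonempty set $Y$. Then adding the edge $pq$ to $G-Y$ creates no $K_5$-subdivision, so $G-Y$ has a 4-coloring in which $p$ and $q$ differ.

Call $X\subseteq V(G)$ a \emph{patch} if $|N(X)|\in\{4,5\}$ and $(G_X,N(X))$ is planar. We always take $G_X$ to be drawn in a disc whose boundary meets the drawing exactly in $N(X)$.

\begin{lem}\label{basic}
Let $X$ be a patch and $S=N(X)$.
\begin{itemize}
\item[(a)] $|N(Y)|\ge 4$ for every nonempty $Y\subseteq X$.
\item[(b)] Two disjoint connected subgraphs of $G[X]$ have at most two common neighbors in $S$.
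\item[(c)] $G[X]$ is connected.
\end{itemize}
\end{lem}

\begin{proof}
If $|N(Y)|\le 3$, then $N(Y)$ separates $Y$ from some vertex of $S$, contrary to Lemma~\ref{4conn}. If (b) fails, contract the two subgraphs and add a vertex outside the disc adjacent to all of $S$; this gives a plane graph containing $K_{3,3}$. Finally, two components of $G[X]$ would each have at least four neighbors in $S$ by (a), and so at least three in common.
\end{proof}

\begin{lem}\label{tree}
Let $X$ be a patch such that $|X|\ge 2$ and $G[X]$ has no cycle. Then $G_X$ is $F_3$, $F_4$, or $F_5$, with $N(X)=\{t_1,\dots,t_5\}$. In the case of $F_5$, the vertex $t_1$ has degree at least $5$.
\end{lem}

\begin{proof}
Let $S=N(X)$, $k=|S|$, and $D=G[X]$. By Lemma~\ref{basic}(c), $D$ is a tree.

\begin{itemize}
\item[(1)] Two adjacent vertices of $X$ of degree 4 have at most one common neighbor.
\end{itemize}
Suppose $N(u)=\{v,s,s',p\}$ and $N(v)=\{u,s,s',q\}$. Then $p\ne q$ by Lemma~\ref{basic}(a). Because of the path $puvq$, the graph $G-\{u,v\}$ has a 4-coloring in which $p$ and $q$ differ. Each of $u,v$ has an available color, and if each has only one, these two colors are different. So the coloring extends to $G$, a contradiction. $\Box$

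\medskip

The vertices of $S$ divide the boundary of the disc into $k$ segments. A leaf $x$ of $D$ has at least three neighbors in $S$. The edges to these neighbors cut the disc into sectors, and the connected graph $D-x$ lies in one of them. Hence the neighbors of $x$ in $S$ are consecutive, and only the first and the last of them can have another neighbor in $X$. Thus each leaf spans at least two segments, and no segment is spanned by two leaves.

Since $k\le 5$, the tree $D$ is a path $x_1\dots x_n$, and one of its ends spans exactly two segments. So we may label $S$ as $t_1,\dots,t_k$ in cyclic order with $N(x_1)=\{t_1,t_2,t_3,x_2\}$.

\medskip

\emph{Case} 1. $x_n$ spans all the other segments.

Then $x_n$ is adjacent to $t_3,\dots,t_k,t_1$. An inner vertex of $D$ has at least two neighbors in $S$, and these can only be $t_1$ and $t_3$. So $x_2$ is adjacent to $t_1$ and $t_3$ whatever the value of $n$, and it has degree at least 5 by (1). This forces $n=2$ and $k=5$, and $G_X$ is $F_4$.

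\medskip

\emph{Case} 2. Some segment is spanned by neither leaf.

Then $k=5$, and by symmetry $N(x_n)=\{t_4,t_5,t_1,x_{n-1}\}$. If $n=2$ we have $F_3$, so let $n\ge 3$. The neighbors in $S$ of the inner vertices of $D$ lie in $\{t_1,t_3,t_4\}$. By (1), $x_2$ is adjacent to $t_4$, and likewise $x_{n-1}$ is adjacent to $t_3$. The paths $t_2x_1x_2t_4$ and $t_3x_{n-1}x_nt_5$ must meet, so $n=3$. Write $D=uvw$ with $u=x_1$.

Suppose $vt_1\notin E(G)$, and take a 4-coloring of $G-v$. The four neighbors $u,w,t_3,t_4$ of $v$ have different colors, as $G$ is not 4-colorable. Since $t_1$ is adjacent to $u$ and $w$, it has the color of $t_3$ or $t_4$, say of $t_3$ by symmetry. Then $u$ can be recolored, which frees a color for $v$, a contradiction. So $G_X$ is $F_5$.

Suppose finally that $N(t_1)=\{u,v,w,p\}$, where $p\ne t_3$ by symmetry. Because of the path $pt_1ut_3$, the graph $G-\{t_1,u,v,w\}$ has a 4-coloring in which $p$ and $t_3$ differ. Give $t_1$ the color of $t_3$, and then color $w,v,u$ greedily in this order. This 4-colors $G$, a contradiction.
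\end{proof}

\section{Good wheels}

A \emph{good wheel} of a patch $X$ is an $N(X)$-good wheel in $G_X$. If $Y\subseteq X$ are patches, then a good wheel of $Y$ is also one of $X$, because its vertices in $N(X)$ belong to $N(Y)$.

\begin{lem}\label{wheel}
Let $X$ be a patch, and let $Q$ be a cycle in $G_X$ with a vertex $x\in X$ in its interior. If $V(Q)\cap N(X)\subseteq N(x)$, then $X$ has a good wheel.
\end{lem}

\begin{proof}
Let $H$ consist of $Q$ and everything drawn inside it. The vertices inside $Q$ belong to $X$. For any vertex $z$ of $H-x$, the graph $Q-z$ is connected, and a component of $H-\{x,z\}$ disjoint from $Q$ would contradict Lemma~\ref{basic}(a). So $H-x$ is 2-connected, and its face containing $x$ is bounded by a cycle. This cycle contains $N(x)$ and meets $N(X)$ only in vertices of $Q$. Together with $x$ it forms a good wheel.
\end{proof}

\begin{lem}\label{cycle}
If $X$ is a patch and $G[X]$ contains a cycle, then $X$ has a good wheel.
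\end{lem}

\begin{proof}
Let $X$ be a counterexample with $|X|$ minimum, and let $S=N(X)$, $k=|S|$, and $D=G[X]$. Every patch properly contained in $X$ has no good wheel, and hence induces no cycle.

\begin{itemize}
\item[(1)] If $Y\subsetneq X$ and $|N(Y)|=4$, then $|Y|=1$.
\end{itemize}
By Menger's theorem there are four disjoint paths from $N(Y)$ to $S$, each meeting $N(Y)$ only in its first vertex and $S$ only in its last. They lie in $G_X-Y$. Contracting each onto its end in $S$ shows that $Y$ is a patch. Now apply Lemma~\ref{tree}. $\Box$

\begin{itemize}
\item[(2)] If $s\in S$ has only one neighbor $y$ in $X$, then $X\setminus\{y\}$ is a patch and $D-y$ has no cycle.
\end{itemize}
Indeed, $N(X\setminus\{y\})\subseteq (S\setminus\{s\})\cup\{y\}$, and contracting $ys$ moves $y$ to the boundary of the disc. $\Box$

\begin{itemize}
\item[(3)] $D$ is 2-connected.
\end{itemize}
Suppose $y$ is a cut vertex of $D$. Two components of $D-y$ have at least three neighbors each in $S$, and at most two of these in common. As $k\le 5$, one of them has exactly three. By (1) it is a single vertex $u$, which is a leaf of $D$. By Lemma~\ref{basic}(b), some neighbor of $u$ in $S$ has no neighbor in $D-u$. Then $D-u$ has no cycle by (2), and so neither has $D$, a contradiction. $\Box$

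\medskip

Let $C$ be the outer cycle of $D$.

\begin{itemize}
\item[(4)] $V(C)=X$, and each vertex of $S$ has at most two neighbors in $X$.
\end{itemize}
The first assertion is Lemma~\ref{wheel} with $Q=C$. If $s\in S$ has three neighbors on $C$, then one of them lies inside a cycle formed by $s$ and a path of $C$ between the other two. Lemma~\ref{wheel} applies again. $\Box$

\medskip

In the next claim, all paths have their inner vertices in $X$.

\begin{itemize}
\item[(5)] For each set $A$ of four vertices of $S$, there is an $x$--$A$ fan for some $x\in X$. If $r\in S$ has two neighbors in $X$, there is an $r$--$\{s,s'\}$ fan for all distinct $s,s'\in S\setminus\{r\}$.
\end{itemize}
Since $|X|\ge 3$, by (4) we can choose $x\in X$ with no neighbor in $S\setminus A$. Suppose there is no $x$--$A$ fan in $G_X-(S\setminus A)$. By Menger's theorem, there are a set $Y\subseteq X$ containing $x$ and a set $Z$ of at most three vertices with $N(Y)\subseteq Z\cup(S\setminus A)$. By Lemma~\ref{basic}(a), $k=5$, $|N(Y)|=4$, and the vertex of $S\setminus A$ has a neighbor in $Y$. Thus $Y\ne X$ and $Y\ne\{x\}$, contrary to (1).

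For the second assertion, $s$ and $s'$ cannot have the same vertex $y$ as their only neighbor in $X$, since $X\setminus\{y\}$ would then have at most four neighbors, contrary to (1). So we may choose distinct neighbors of $s$ and $s'$ on $C$. Two disjoint paths in $C$ join them to the two neighbors of $r$, and these paths extend to the fan. $\Box$

\medskip

Call $R\subseteq S$ \emph{admissible} if $R$ is empty or consists of one vertex that has two neighbors in $X$.

\begin{itemize}
\item[(6)] If $R$ is admissible, then $G-X$ has a 4-coloring in which $R$ is exactly the set of vertices of $S$ with color 4.
\end{itemize}
Let $r$ be the vertex of $R$, or a new vertex if $R=\emptyset$. Form $G'$ from $G-X$ by adding $r$, if it is new, and all missing edges from $r$ to $S\setminus R$. A 4-coloring of $G'$ in which $r$ has color 4 is what we need. As $G'$ has fewer vertices than $G$, it suffices to turn any $K_5$-subdivision $T$ in $G'$ into one in $G$.

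Suppose $T$ uses at most two new edges. If $r\in S$, replace them by a path or a fan from $r$ through $X$, using (5). If $r$ is new and lies on $T$, replace its two edges by one path through $D$.

Otherwise $r$ is a branch vertex of $T$, and $T$ uses three or four new edges; three is possible only if $r\in S$. Let $A$ consist of the ends of these edges other than $r$, together with $r$ if there are only three. Delete these edges, delete $r$ if it becomes isolated, and add an $x$--$A$ fan from (5). The result is a $K_5$-subdivision in $G$, with $x$ as a branch vertex in place of $r$. $\Box$

\medskip

The following claim is the only coloring argument needed from here on.

\begin{itemize}
\item[(7)] Let $R$ be admissible, and let $I\subseteq X$ be an independent set with no neighbor in $R$ such that $D-I$ is a forest. Suppose each vertex of $X\setminus I$ has at most two neighbors in $S\setminus R$, and call it \emph{tight} if it has two. Then there are at least two tight vertices. If there are exactly two, they are joined by a path in $D-I$ each of whose vertices has a neighbor in $S$.
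\end{itemize}
Color $G-X$ as in (6), and give color 4 to $I$. Repeatedly discard from $X\setminus I$ a vertex that has at most two neighbors in total among $S\setminus R$ and the remaining vertices of $X\setminus I$. If every vertex is discarded, we can color them greedily with $1,2,3$ in reverse order, and so 4-color $G$. Hence some vertices remain. Let $P$ be a component of the forest they induce. Each vertex of $P$ has at least three neighbors in $V(P)\cup(S\setminus R)$. So the tree $P$ has at least two vertices, its leaves are tight, and its vertices of degree 2 have a neighbor in $S$. If there are only two tight vertices, $P$ is the required path. $\Box$

\begin{itemize}
\item[(8)] Every vertex of $S$ has exactly two neighbors in $X$.
\end{itemize}
Suppose $s\in S$ has only one neighbor $y$ in $X$. By (2) and Lemma~\ref{tree}, $G_{X\setminus\{y\}}$ is $F_3$, $F_4$, or $F_5$, with $\{t_1,\dots,t_5\}=(S\setminus\{s\})\cup\{y\}$. By (3), $y$ is adjacent to both ends $u,w$ of the path $D-y$. So we may assume $y=t_1$, using the symmetry between $t_1$ and $t_3$ in the case of $F_4$.

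For $F_4$ and $F_5$, take $R=\{t_3\}$ and $I=\{y\}$; note that $t_3$ is not adjacent to $y$, by (4). Then $w$ is the only tight vertex, contrary to (7).

For $F_3$, the vertex $y$ has at least one neighbor in $\{t_2,\dots,t_5\}$ because its degree is at least 4, and at most two by Lemma~\ref{basic}(b). By symmetry, $y$ has a neighbor $r\in\{t_2,t_3\}$. Take $R=\{r\}$ and $I=\{w\}$. Then $y$ has at most two neighbors in $S\setminus R$ and $u$ has only one, again contrary to (7). $\Box$

\medskip

Let $s_1,\dots,s_k$ be the vertices of $S$ in clockwise order, with indices modulo $k$. By (8) and planarity, we can name the neighbors of $s_i$ in $X$ as $a_i,b_i$ so that $a_1,b_1,\dots,a_k,b_k$ occur on $C$ in clockwise order. The only possible coincidences are $b_i=a_{i+1}$. When one occurs, we call this vertex a \emph{corner} and denote it by $c_i$. A corner $c_i$ has exactly two neighbors in $S$, namely $s_i$ and $s_{i+1}$. Every other vertex of $X$ has at most one.

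Add chords to $D$ to triangulate the inside of $C$, and let $I,J,K$ be the classes of a 3-coloring of this triangulated polygon. Every induced cycle of a triangulated polygon is a triangle, so deleting any class from $D$ leaves a forest. Hence (7) applies to each class and each admissible $R$ with no neighbor in that class. The tight vertices are then the corners outside the class that have no neighbor in $R$. Choose the names so that $I$ contains the most corners.

\begin{itemize}
\item[(9)] Exactly two corners lie outside $I$, and each vertex of $S$ adjacent to one of them has its other neighbor in $I$.
\end{itemize}
By (7) with $R=\emptyset$, at least two corners lie outside $I$. By the choice of $I$ there are at most three, and three only if there are five corners in all. If both neighbors of some $s_i$ lie outside $I$, then (7) with $R=\{s_i\}$ gives two corners outside $I$ that are not adjacent to $s_i$. Now among any three of five corners, two are the neighbors of one $s_i$. So exactly two corners lie outside $I$, and the second assertion follows from the same observation. $\Box$

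\medskip

By (9), the two corners outside $I$ have no common neighbor in $S$. So we may assume that they are $c_1$ and $c_3$, and then
\[
a_1,\ b_2,\ a_3,\ b_4\in I .
\]

\emph{Case} 1. $c_1$ and $c_3$ lie in the same class, say $J$.

By (7) for $I$ and $R=\emptyset$, there is a path from $c_1$ to $c_3$ in $D-I$ whose vertices all have neighbors in $S$. It alternates between $J$ and $K$, so it has an odd number of inner vertices. The only candidates are $a_5$ and $b_5$. Hence $k=5$, and by symmetry the path is $c_1a_5c_3$. Let $Y$ be the set of vertices strictly between $c_3$ and $a_5$ on $C$, in the clockwise direction. Then $b_4\in Y$, since $b_4\in I$ and $c_3,a_5\notin I$. As $c_3a_5$ is a chord of $C$, we have $N(Y)\subseteq\{c_3,a_5,s_4\}$, contrary to Lemma~\ref{basic}(a).

\medskip

\emph{Case} 2. $c_1$ and $c_3$ lie in different classes, say $c_1\in J$ and $c_3\in K$.

The neighbors $a_3,c_3$ of $s_3$ are not in $J$, so (7) applies to $J$ and $R=\{s_3\}$. The only possible tight vertices are $c_4$ and $c_5$. Hence $k=5$, both these corners exist, and both lie in $I$. It follows that $c_3$ is the only vertex of $K$ with a neighbor in $S$. The path given by (7) alternates between $I$ and $K$, so it is $c_4c_3c_5$. Thus $c_3c_5\in E(D)$. The same argument for $K$ and $R=\{s_2\}$ gives $c_1c_4\in E(D)$. But $c_1,c_3,c_4,c_5$ occur on $C$ in this order, so these two chords cross, a contradiction.
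\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X=V(G_1)\setminus S$. Then $N(X)\subseteq S$, and $G_X$ is obtained from $G_1$ by deleting the edges inside $S$ and the vertices of $S\setminus N(X)$. By Lemma~\ref{4conn}, $|N(X)|\ge 4$, so $X$ is a patch. If $G[X]$ contains a cycle, then $X$ has a good wheel by Lemma~\ref{cycle}, and (i) holds. If $|X|=1$, then (ii) holds, or (iii) holds with $F_1$ or $F_2$. In the remaining case Lemma~\ref{tree} gives (iii).
\end{proof}

The nine-vertex graph of \cite{XXYY19} is excluded in claim (8) of Lemma~\ref{cycle}. Explicitly, delete $z,u,v,w$ and join $t_3$ to $t_1,t_2,t_5$. As in claim (6), this creates no $K_5$-subdivision. Any 4-coloring of the resulting graph extends to $G$: give $z$ the color of $t_3$, and color $w,v,u$ greedily. So the cases of \cite{XXYY20} that concern this graph do not arise.

\end{document}
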